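# Shadow of the Kerr MOG Black Hole in Separable and Nonseparable Plasma: Sharp Size Bounds and Constraints from EHT Observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analytic studies of rotating black hole (BH) shadows in plasma rely on a separable Hamilton–Jacobi equation, and the resulting constraints are usually obtained at selected spins and inclinations. We lift both restrictions for the Kerr MOG BH. For a class of separable plasmas that includes the vacuum and the standard radial profile, we determine the exact range of the shadow area over all spins and inclinations. The area is largest without rotation and smallest for the extremal BH viewed along its axis. For nonseparable plasmas, including Shapiro's accreting dust, we enclose the shadow between two explicit curves without expanding in spin or density. We also bound the effect of a dilute plasma of any axisymmetric shape, and show that no axisymmetric plasma that decays at infinity can increase the direction-averaged shadow area. With the dynamical mass taken to be the Newtonian mass, the $1\sigma$ Event Horizon Telescope (EHT) intervals give $\alpha\le0.103$ (Sgr A\*, VLTI), $\alpha\le0.153$ (Sgr A\*, Keck) and $\alpha\le0.293$ (M87\*). These limits hold for every spin and inclination, and they are the best that the size intervals allow.

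## I. Introduction

Scalar–tensor–vector gravity, also called modified gravity (MOG), was proposed as an alternative to dark matter [1]. It increases the gravitational constant to $G_N(1+\alpha)$ and adds a repulsive vector field. Its rotating BH has the Kerr–Newman form, with a charge fixed by the mass and by $\alpha$ [2]. The shadow of a BH, first computed by Synge and Bardeen [3], provides a strong-field test of this solution. The EHT has measured the shadow sizes of M87\* and Sgr A\* [4,5].

The observed radiation passes through plasma. For a spherical plasma around a static BH the shadow is known analytically [6]. On Kerr spacetime, Perlick and Tsupko showed that a Carter constant exists only for special density profiles [7]. Their condition excludes every nonconstant density that depends on $r$ alone, including Shapiro's $r^{-3/2}$ law [8]. Such profiles have been ray-traced numerically [9], while analytic work replaces them by separable ones [7,10,11]. The recent expansion of Kobialko and Gal'tsov, carried to fifth order in the spin, also assumes separability [12].

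Even in vacuum, the dependence of the shadow size on spin and inclination has mostly been studied through expansions and plots. Feng and Lü conjectured a chain of size inequalities for rotating BHs, ending with a shadow half-width of at most $3\sqrt3$ times the mass [13]. They checked it in special cases and numerically, and they observed that rotation makes the shadow smaller.

Yasmin, Jafarzade and Jamil [14] computed the Kerr MOG shadow for three separable plasmas. They compared it with EHT data on slices of the parameter space, constraining $\alpha$ at the spin $a=0.5$. In vacuum, Kuang *et al.* found numerically that the upper limit on $\alpha$ grows with the spin [15]. Lobos and Rodulfo obtained $\alpha\lesssim0.12$ for M87\* under a slow-rotation approximation [16].

In this paper we improve on [14] with statements that hold for all spins and inclinations. To our knowledge, the sharp range of the shadow area (Result 2) and the bounds for nonseparable plasma (Results 3–5) are new. The two endpoint radii in vacuum are known [2,13]. What we prove is that no other spin or inclination gives an areal radius outside them.

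The paper is organized as follows. Sec. II derives the ray equations without assuming separability. Sec. III treats the shadow in homogeneous, separable, nonseparable and dilute plasmas. Sec. IV gives the EHT constraints, Sec. V bounds the energy emission rate, and Sec. VI concludes. We use the signature $(-,+,+,+)$ and set $G_N$ and the speed of light to one. Unless stated otherwise, lengths are in units of the ADM mass $\mathcal M=(1+\alpha)M$, where $M$ is the Newtonian mass.

## II. Null Geodesics and Plasma Rays in Kerr MOG Spacetime

For $\alpha\ge0$, the Kerr MOG metric is [2]

$$ds^2=-\frac{\Delta}{\rho^2}(dt-a\sin^2\theta\,d\phi)^2+\frac{\sin^2\theta}{\rho^2}\big((r^2+a^2)d\phi-a\,dt\big)^2+\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2,$$

where

$$\rho^2=r^2+a^2\cos^2\theta,\qquad \Delta=h+a^2,\qquad h=(r-1)^2-\kappa,\qquad \kappa=\frac1{1+\alpha}.$$

A horizon exists for $0\le a\le\sqrt\kappa$, at $r_+=1+\sqrt{\kappa-a^2}$. Outside it, $r>1$ and $0<\Delta\le(r-1)^2$.

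### A. Hamiltonian formulation for light rays in plasma

Rays in a non-magnetized, pressureless plasma obey $\mathcal H=\frac12(g^{\mu\nu}p_\mu p_\nu+\omega_p^2)=0$ [7]. We take $\omega_p^2$ to be smooth, stationary and axisymmetric. We divide all momenta by the conserved frequency $\omega_0=-p_t$, and write $\xi$ for the conserved value of $p_\phi$. The constraint becomes

$$\Delta p_r^2-V+K+F=0, \tag{2.1}$$

with

$$V=\frac{P^2}{\Delta},\quad P=r^2+a^2-a\xi,\quad K=p_\theta^2+\Big(\frac{\xi}{\sin\theta}-a\sin\theta\Big)^2,\quad F(r,\theta)=\frac{\rho^2\omega_p^2}{\omega_0^2}\ge0 .$$

Except in Sec. III A, we assume that the plasma *decays*: $F$, $\partial_\theta F$ and $\partial_\theta^2F$ are $O(r^\sigma)$ for some $\sigma<1$. This allows densities falling as $r^{-\gamma}$ for any $\gamma>1$.

### B. Equations of motion without separation of variables

We use one half of the left side of (2.1) as the Hamiltonian, which amounts to using Mino's parameter [17]. Put $J=K+F$. Hamilton's equations give

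$$\dot r^2=\Delta(V-J),\qquad \dot J=\dot r\,\partial_rF,\qquad \dot K=-p_\theta\,\partial_\theta F, \tag{2.2}$$

$$\ddot r=\tfrac12\Delta\,(V'-\partial_rF)\quad\text{wherever }\dot r=0. \tag{2.3}$$

Since $P-\rho^2=-a\sin\theta\,(\xi/\sin\theta-a\sin\theta)$ and $a\le1$,

$$|P-\rho^2|\le\sqrt K. \tag{2.4}$$

If $P$ vanished on a ray, (2.1) would give $K=0$, contradicting (2.4). Hence $P>0$ along every ray that comes from infinity.

An observer at infinity with inclination $\theta_0$ uses the celestial coordinates $X=-\xi/\sin\theta_0$ and $Y=p_\theta|_\infty$, with the usual limit on the axis. These coordinates label rays uniquely. Indeed, with $u=1/r$ as the independent variable, the equations for $(\theta,p_\theta)$ have right sides and Lipschitz constants of size $O(u^{-\sigma})$, which is integrable at $u=0$.

Write $s=a\sin\theta_0$. Then

$$P=r^2+a^2+sX,\qquad K_0:=K|_\infty=(X+s)^2+Y^2 .$$

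Along a ray $\theta-\theta_0=O(1/r)$, so

$$J-F(r,\theta_0)\to K_0\qquad(r\to\infty). \tag{2.5}$$

We trace rays inward from the observer and call a ray *captured* if $\inf r=r_+$. The shadow $\mathcal S$ is the set of captured $(X,Y)$. Its area is $A$, and its areal radius is $R_a=\sqrt{A/\pi}$.

For a function $f(r)$, define

$$G_f(X)=\inf_{r>r_+}(V-f),\qquad S[f]=\{P(r_+)>0,\ K_0<G_f(X)\}.$$

Let $\bar S[f]$ be the same set with both inequalities non-strict. The two sets differ by at most part of a line and two graphs over $X$, so their areas agree.

A plasma is separable if $F$ is a function of $r$ plus a function of $\theta$ [7]. In that case (2.2) and (2.5) give $\dot r^2=\Delta(V-f-K_0)$ with $f=F(\cdot,\theta_0)$. Therefore

$$S[f]\subset\mathcal S\subset\bar S[f]. \tag{2.6}$$

### C. Unstable photon orbits

Assume $P(r_+)\ge0$ and put $\lambda=P/\Delta$. Since $P-\Delta=P(r_+)+2(r-r_+)$, we have $\lambda>1$. Differentiating $V$ gives

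$$V'=2r\lambda(2-\lambda)+2\lambda^2,\qquad V''=4\lambda-2\lambda^2+\frac{8\,[r-(r-1)\lambda]^2}{\Delta}.$$

The first formula shows that

$$\lambda\le2\ \Longrightarrow\ V'\ge4\lambda>4 . \tag{2.7}$$

Define $\mathcal Lf=r(r-1)f''+(3r-1)f'$. Using $\Delta\le(r-1)^2$ in $V''$ and collecting terms, we find

$$\mathcal LV\ge8r^2+\frac{2\,[(r-1)\lambda-2r]^2}{r-1}\ge8r^2. \tag{2.8}$$

We call a $C^2$ function $f$ *admissible* if $\mathcal Lf<8r^2$ for $r>r_+$ and $f\le\text{const}\cdot r$ at large $r$. For such $f$, (2.8) makes every critical point of $V-f$ a strict minimum, so there is at most one. Since also $V-f\to\infty$, there is a radius $r_c\ge r_+$ such that

$$V'>f'\ \text{ exactly for } r>r_c,\qquad G_f=\inf_{r>r_c}(V-f). \tag{2.9}$$

We also need a family of discs. For $\beta>1$, set

$$W_\beta(r)=2\beta r^2-\beta^2h(r)-f(r).$$

Take $(X,Y)\in S[f]$. The ratio $\lambda$ tends to $\infty$ at the horizon and to $1$ at infinity, so $\lambda=\beta$ at some radius. At that radius

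$$K_0<V-f=2\beta P-\beta^2\Delta-f=W_\beta+2\beta(a^2+sX)-\beta^2a^2 .$$

Completing the square, we see that every point of $S[f]$ satisfies

$$\big(X-(\beta-1)s\big)^2+Y^2<\sup_{r\ge1}W_\beta-\beta(\beta-2)a^2\cos^2\theta_0. \tag{2.10}$$

We will always take $\beta=r_0^2/h(r_0)>1$, where $r_0$ minimizes the nonrotating potential $r^4/h-f$ over $r>1+\sqrt\kappa$. The difference $r^4/h-f-W_\beta=(r^2-\beta h)^2/h$ has a double zero at $r_0$. Hence

$$W_\beta(r_0)=\min\,(r^4/h-f),\qquad W_\beta'(r_0)=0. \tag{2.11}$$

## III. The Shadow in a Plasma Environment

Two radii will appear throughout:

$$b_-^2[f]=\min_{r>1}\Big[\frac{(r^2+\kappa)^2}{(r-1)^2}-f\Big],\qquad b_+^2[f]=\min_{r>1+\sqrt\kappa}\Big[\frac{r^4}{h}-f\Big].$$

The first belongs to the extremal BH seen along its axis, and the second to the nonrotating BH. In vacuum,

$$b_-[0]=2+2\sqrt{1+\kappa},\qquad b_+^2[0]=\frac{2r_0^3}{r_0-1},\qquad r_0=\frac{3+\sqrt{1+8\kappa}}2 . \tag{3.1}$$

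### A. Homogeneous plasma

Let $\omega_p^2/\omega_0^2=k_0\in[0,1)$, $n=\sqrt{1-k_0}$ and $\Sigma=r^2+a^2\cos^2\theta_0$. The celestial coordinates now acquire a factor $1/n$ [14]. Up to a set of zero area, the shadow is therefore $n^{-1}S[k_0\Sigma]$.

Take a point of the vacuum shadow $S[0]$ and put $x=X+s$. Replacing $(X,Y)$ by $(nX,nY)$ changes $P$ to $nP+(1-n)(r^2+a^2)$ and $x$ to $nx+(1-n)s$. Thus $V-K_0$ becomes

$$n^2(V-K_0)+2n(1-n)\Big[\frac{P(r^2+a^2)}\Delta-sx\Big]+(1-n)^2\Big[\frac{(r^2+a^2)^2}\Delta-s^2\Big].$$

Both brackets are at least $\Sigma$, because $r^2+a^2\ge\Delta$, $P>0$ and $P-sx=\Sigma$. The expression is thus at least $n^2(V-K_0)+k_0\Sigma$, and the point remains in the shadow.

For the upper bound, take $f=k_0\Sigma$. Then $W_\beta'=2\beta^2-2(\beta^2-2\beta+k_0)r$. This vanishes at $r_0$, so $\beta^2-2\beta+k_0>0$ and $W_\beta$ is maximal there. The right side of (2.10) equals

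$$b_+^2[k_0r^2]-(\beta^2-2\beta+k_0)\,a^2\cos^2\theta_0 .$$

**Result 1.** *For every spin and inclination, the shadow in a homogeneous plasma contains $S[0]$. Moreover $R_a^2\le b_+^2[k_0r^2]/(1-k_0)$, with equality at $a=0$.*

### B. Separable nonhomogeneous plasma

Suppose that $f=F(\cdot,\theta_0)$ extends to a continuous function on $[0,\infty)$ that is $C^3$ for $r>0$ and satisfies

$$f\ge0,\qquad f''\le0,\qquad f'''\ge0,\qquad f'(1)\le4. \tag{3.2}$$

A nonnegative concave function on a half-line is nondecreasing, so $0\le f'\le4$ for $r\ge1$. The class (3.2) contains the vacuum and both nonhomogeneous profiles of [14]:

- the latitudinal profile $f=k_\theta\kappa^2(1+2\sin^2\theta_0)$;
- the radial profile $f=k_r\kappa^{3/2}\sqrt r$, for $k_r\kappa^{3/2}\le8$.

*Upper bound.* At $r_0$, the nonrotating potential has $V'=f'\le4$ and $\lambda=\beta$. Hence $\beta>2$ by (2.7). The function $W_\beta'$ is concave, vanishes at $r_0$, and satisfies $W_\beta'(1)=4\beta-f'(1)>0$. It is therefore positive on $[1,r_0)$ and negative beyond $r_0$. By (2.10) and (2.11), $S[f]$ lies in the disc

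$$\big(X-(\beta-1)s\big)^2+Y^2<b_+^2[f]-\beta(\beta-2)a^2\cos^2\theta_0 . \tag{3.3}$$

*Lower bound.* The extremal Kerr shadow is known to be the convex hull of a Cartesian oval [18]. This suggests comparing $S[f]$ with such an oval, which we do in three steps.

*Step 1: an inscribed region.* Put $y=r-1$, $z_0=\sqrt{1+\kappa}$ and $D=z_0^2+sX$, so that $P=\Delta+2y+D$. Let $r=1+y_0$ be the minimizer in $b_-^2[f]$, and let $f_0+f_1r$ be the tangent to $f$ there. Concavity gives $f\le f_0+f_1r$, with $f_0\ge0$ and $0\le f_1\le4$.

Suppose $D>0$, and write $z=\sqrt D$ and $v=\sqrt\Delta\le y$. Then

$$V-f\ge\frac{(v^2+2y+z^2)^2}{v^2}-f_0-f_1(1+y)\ge E(v,z):=\Big(v+2+\frac{z^2}v\Big)^2-f_0-f_1(1+v).$$

The second inequality holds because the $y$-derivative of the middle expression, at fixed $v$, exceeds $4-f_1$. By the choice of tangent, $E(y_0,z_0)=b_-^2[f]$ and $\partial_vE(y_0,z_0)=0$.

Set $e=y_0-z_0^2/y_0$, $A_1=4-f_1+2e$ and $A_2=4-2e$. Then

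$$E=\Big(v-\frac{z^2}v-e\Big)^2+A_1v+A_2\frac{z^2}v+4z^2+4-e^2-f_0-f_1 .$$

Stationarity gives $A_1y_0^2=A_2z_0^2$. Since $A_1+A_2=8-f_1>0$, both $A_i$ are positive. Also $e\ge0$, because $e<0$ would imply both $y_0<z_0$ and $A_1<A_2$. Define

$$c=\tfrac12\sqrt{A_1A_2}\le\tfrac14(A_1+A_2)\le2,\qquad g=f_0+\tfrac12ef_1\ge0 .$$

We drop the square in $E$ and use $A_1v+A_2z^2/v\ge4cz$. Both steps are equalities at $(y_0,z_0)$. Since $c^2=4-f_1+\frac12ef_1-e^2$, we obtain

$$G_f\ge(c+2\sqrt D)^2-g,\qquad b_-^2[f]=(c+2z_0)^2-g. \tag{3.4}$$

Thus $S[f]\supset\Omega_g$, where

$$\Omega_w=\{D>0,\ Y^2<Q(X)-w\},\qquad Q=(c+2\sqrt D)^2-(X+s)^2 .$$

*Step 2: removing $g$.* The function $Q+X^2$ is concave where $D>0$. Hence $\{Q>w\}$ is an interval $(X_1,X_2)$, possibly empty. On it $Q-w\ge(X-X_1)(X_2-X)$, since the difference is concave and nonnegative at both ends. It follows that

$$|\Omega_0|-|\Omega_g|=\int_0^gdw\int_{Q>w}\frac{dX}{\sqrt{Q-w}}\le\pi g. \tag{3.5}$$

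*Step 3: the area of $\Omega_0$.* Use polar coordinates $X+s=\ell\cos\psi$, $Y=\ell\sin\psi$, and put

$$\zeta=2s\cos\psi,\qquad p=c+\zeta,\qquad m=4z_0^2-4s^2-c^2 .$$

Here $m\ge0$, because $s^2\le\kappa$ and $c\le2$. Since $(\ell-c)^2-4D=\ell^2-2p\ell-m$, every point with $0<\ell<p+\sqrt{p^2+m}$ lies in $\Omega_0$. Writing $\langle\cdot\rangle$ for the mean over $\psi$, we get

$$\frac{|\Omega_0|}\pi\ge\Big\langle\big(p+\sqrt{p^2+m}\big)^2\Big\rangle=c^2+4z_0^2+2\big\langle p\sqrt{p^2+m}\big\rangle .$$

Now pair $\zeta$ with $-\zeta$. Let $q_\pm=\sqrt{(c\pm\zeta)^2+m}$ and $\bar q=(q_++q_-)/2$. Since $q_+-q_-=2c\zeta/\bar q$, the mean of $p\sqrt{p^2+m}$ over the pair is $c(\bar q+\zeta^2/\bar q)$.

By convexity, $\bar q\ge N:=\sqrt{c^2+m}=2\sqrt{z_0^2-s^2}$. Moreover $N\ge2s\ge|\zeta|$, because $z_0^2\ge2\kappa\ge2s^2$. The function $q+\zeta^2/q$ increases for $q\ge|\zeta|$, so

$$\big\langle p\sqrt{p^2+m}\big\rangle\ge c\Big(N+\frac{2s^2}N\Big)\ge c\sqrt{N^2+4s^2}=2cz_0 .$$

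Hence $|\Omega_0|\ge\pi(c+2z_0)^2$. Together with (3.4) and (3.5), this gives $A\ge\pi b_-^2[f]$.

Finally, for $\theta_0=0$ the shadow is a disc of squared radius $\min(V-f)$. This varies continuously from $b_+^2$ at $a=0$ to $b_-^2$ at $a=\sqrt\kappa$. We have proved the following.

**Result 2.** *For a separable plasma satisfying (3.2), and for all $\alpha$, $a$ and $\theta_0$,*

$$b_-^2[f]\le R_a^2\le b_+^2[f]. \tag{3.6}$$

*For fixed $\alpha$ and $f$, every positive value in this interval is attained. In particular, the exact range in vacuum is*

$$2+2\sqrt{\frac{2+\alpha}{1+\alpha}}\ \le\ R_a\ \le\ b_+[0].$$

In vacuum, (3.3) shows that every width of the shadow is at most $2b_+[0]\le6\sqrt3$. This proves the last inequality of the Feng–Lü chain [13] for Kerr–Newman at all spins and inclinations. For Kerr, the disc has diameter $2\sqrt{27-3a^2\cos^2\theta_0}$, which agrees through order $a^2$ with the vertical diameter found in [12].

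### C. Nonseparable plasma

Let $F$ be any decaying plasma. Choose $C^2$ functions $f_\pm(r)$ such that, for all $r>r_+$ and all $\theta$,

$$f_+'\le\partial_rF\le f_-',\qquad \limsup_{r\to\infty}\,[f_--F(r,\theta_0)]\le0\le\liminf_{r\to\infty}\,[f_+-F(r,\theta_0)]. \tag{3.7}$$

Before its first turning point, a ray can be parametrized by $r$, and $dJ/dr=\partial_rF$. Integrating from infinity and using (2.5), we find that on this leg

$$K_0+f_-(r)\le J(r)\le K_0+f_+(r). \tag{3.8}$$

If $(X,Y)\in S[f_+]$, then $\dot r^2\ge\Delta(G_{f_+}-K_0)>0$. The ray never turns, and it is captured.

The converse needs more care, because without separability a ray might turn several times before falling in. Assume that $f_-$ is admissible, and consider a captured ray. It has $P(r_+)\ge0$, so (2.9) applies. By (2.3), any turning point with $r>r_c$ has

$$\ddot r\ge\tfrac12\Delta(V'-f_-')>0 .$$

A ray that first turns at such a radius moves outward and cannot turn again, so it is not captured. The first leg of a captured ray therefore covers all $r>r_c$. On that leg $K_0+f_-\le J\le V$, and (2.9) gives $K_0\le G_{f_-}$.

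**Result 3.** *If (3.7) holds and $f_-$ is admissible, then for every spin and inclination*

$$S[f_+]\subset\mathcal S\subset\bar S[f_-]. \tag{3.9}$$

*Each inclusion requires only the hypotheses on its own comparison function.*

For example, if $\partial_rF\le0$ we may take $f_-=0$. The shadow then lies inside the vacuum shadow, whatever the strength and angular shape of the plasma.

Next consider the power law $\omega_p^2/\omega_0^2=kr^{-\gamma}$, with $1<\gamma\le2$ and $k(2-\gamma)\le4$. The case $\gamma=3/2$ is Shapiro's profile, which had to be modified in [7,14]. Here $F=kr^{2-\gamma}+ka^2r^{-\gamma}\cos^2\theta$, and (3.7) holds with

$$f_-=kr^{2-\gamma},\qquad f_+=f_-+ka^2r^{-\gamma}.$$

The function $f_-$ satisfies (3.2). It is admissible, because $\mathcal Lf_-\le4(3r-1)<8r^2$ for $r>1$.

Thus the shadow of the separable substitute used in [7,14] is a rigorous outer bound on the true shadow. At each $X$, the two enclosing curves differ in $Y^2$ by at most $ka^2r_+^{-\gamma}$. Applying Result 2 to $f_-$ and to $f_-+ka^2r_+^{-\gamma}\ge f_+$ gives

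$$b_-^2[f_-]-ka^2r_+^{-\gamma}\le R_a^2\le b_+^2[f_-]. \tag{3.10}$$

The upper bound is attained at $a=0$.

### D. Dilute plasma of arbitrary shape

For a slowly decaying disc-like plasma, $F$ grows at different rates in different directions. Functions satisfying (3.7) then need not exist. We assume instead that, for $r>r_+$ and some $0\le\sigma<1$,

$$F,\ \ r|\partial_rF|,\ \ |\partial_\theta F|\ \le\ \epsilon r^\sigma,\qquad \eta:=\frac\epsilon{1-\sigma}\le\frac1{10}. \tag{3.11}$$

We control $K$ for $r\ge20$ and $J$ for $r\le20$.

*(i) The far zone.* While $r\ge20$ and $K\le100$, (2.2) and (2.4) give

$$\dot r^2\ge(r^2-10)^2-r^2\Big(100+\frac r{10}\Big)\ge0.695\,r^4>\Big(\frac56r^2\Big)^2 .$$

Hence $|dK/dr|\le12\epsilon r^{\sigma-2}$, and $K$ changes by at most $12\eta\le1.2$. By continuity, if $K<91$ at either end of the incoming leg in $[20,\infty)$, these estimates hold along all of that leg.

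*(ii) An a priori bound.* Suppose that $K\le G_0+2$ at some point of a ray, possibly at infinity. We have $G_0\le V(4)$ and $\Delta(4)\ge8$. Since $P-\rho^2$ does not depend on $r$, (2.4) gives $|P(4)|\le17+\sqrt K$. Therefore $K\le(17+\sqrt K)^2/8+2$. This forces $\sqrt K<9.5$, so $K<91$.

*(iii) Inner inclusion.* Let $K_0<G_0-51\eta$. By (i) and (ii), the ray reaches $r=20$ with $K\le K_0+12\eta$. At that radius $F\le20\epsilon$, and everywhere $|\partial_rF|\le\epsilon$. Further in,

$$J\le K_0+12\eta+20\epsilon+19\epsilon\le K_0+51\eta<G_0\le V .$$

The ray is therefore captured.

*(iv) Outer inclusion.* Consider a captured ray at $r=20$. There $P/\sqrt\Delta\ge\sqrt K\ge P-\rho^2$, with $\rho^2\le401$ and $\Delta\ge360$. Hence $P<425<2\Delta$, and (2.7) gives $V'(20)>4$.

The function $\epsilon r$ is admissible, and its radius $r_c$ in (2.9) is thus less than $20$. Since $\partial_rF\le\epsilon$, the argument of Sec. III C shows that the ray has no turning point before it reaches $r_c$. On this leg $J-\epsilon r$ is a nonincreasing function of $r$, and $J\le V$. Therefore

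$$K(20)\le J(20)\le20\epsilon+\inf_{r>r_+}(V-\epsilon r)\le G_0+19\epsilon .$$

By (ii) and (i), $K_0\le G_0+31\eta$.

To pass to areas, we apply Result 2 to $f=51\eta$, and (2.10) with the vacuum value of $\beta$ to $f=-31\eta$.

**Result 4.** *Every decaying plasma obeying (3.11) satisfies $S[51\eta]\subset\mathcal S\subset\bar S[-31\eta]$. For all $\alpha$, $a$ and $\theta_0$, including extremal spin,*

$$b_-^2[0]-51\eta\le R_a^2\le b_+^2[0]+31\eta . \tag{3.12}$$

## IV. Parameter Constraints from the Black Hole Shadow

As in [14], we compare the areal radius with the Schwarzschild deviation $\delta$ reported by the EHT [4,5]. An interval for $\delta$ gives an interval $[R_{\min},R_{\max}]$ for $3\sqrt3(1+\delta)$, which is the shadow radius in units of the dynamically measured mass. In MOG, that mass can be identified in two ways.

*ADM mass.* This is the normalization used in [14]. Several families of plasma satisfy $R_a\le b_+[0]$: those of Sec. III B, the power laws of Sec. III C, and those with $\partial_rF\le0$. For all of them, compatibility with the data requires $b_+[0]\ge R_{\min}$. By (3.1), this reads

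$$\frac\alpha{1+\alpha}\le\frac{r_*(3-r_*)}2,\qquad\text{where}\quad\frac{2r_*^3}{r_*-1}=R_{\min}^2,\quad 2<r_*<3. \tag{4.1}$$

This is the familiar bound on the charge of a nonrotating BH in vacuum [4,5]. It now holds for all spins, all inclinations and all the plasmas just listed.

*Newtonian mass.* Moffat and Toth showed that nearby stellar orbits measure $M$ rather than $\mathcal M$ [19]. The observable is then $(1+\alpha)R_a$, and it is the lower bound in (3.6) that constrains $\alpha$. In vacuum, the condition $(1+\alpha)b_-[0]\le R_{\max}$ is equivalent to

$$\alpha\le\frac{R_{\max}^2}{4(1+R_{\max})}-1. \tag{4.2}$$

By Result 1, this limit also holds in every homogeneous plasma.

For the radial profile of [14], we measure $r$ in units of $M$ and put $B(r)=(R_{\max}^2+k_r\sqrt r)^{1/2}$. The condition is then that $r^2+1+\alpha\le B(r)(r-1-\alpha)$ for some $r$. Equivalently,

$$\alpha\le\max_{r>0}\frac{r\,[B(r)-r]}{1+B(r)}-1. \tag{4.3}$$

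**Table I.** Upper limits on $\alpha$ from the $1\sigma$ EHT intervals, valid for all spins and inclinations. The entries are values of (4.1)–(4.3), rounded up.

| Source | $\delta$ | ADM mass, (4.1) | Newtonian mass, (4.2) | Newtonian mass, (4.3) with $k_r=0.5$ |
|---|---|---|---|---|
| Sgr A\* (VLTI) | $[-0.17,\,0.01]$ | 4.39 | 0.103 | 0.121 |
| Sgr A\* (Keck) | $[-0.14,\,0.05]$ | 2.35 | 0.153 | 0.172 |
| M87\* | $[-0.18,\,0.16]$ | 5.63 | 0.293 | 0.311 |

These limits are optimal. Equality in (4.1) is reached in vacuum at $a=0$. Equality in (4.2) and (4.3) is reached by the extremal BH seen along its axis. Any smaller limit drawn from the same intervals must use further information. For instance, the values $2.25$ (VLTI), $1.5$ (Keck) and $2.1$ (M87\*) in [14] rely on the choice $a=0.5$.

Result 4 shows how little a realistic plasma can change these numbers. At 230 GHz, $\omega_p^2/\omega_0^2\simeq1.5\times10^{-15}N_e$, with the electron density $N_e$ in $\mathrm{cm}^{-3}$. For M87\* the EHT estimates $N_e\sim10^4$–$10^7$ [20].

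Suppose that $N_e$, $r|\partial_rN_e|$ and $|\partial_\theta N_e|$ are all at most $10^8r^{-1.1}$. Since $\rho^2\le2r^2$, condition (3.11) holds with $\sigma=0.9$ and $\eta<10^{-5}$. By (3.12), the limit (4.2) then moves by less than $10^{-4}$, and (4.1) by less than $2\times10^{-3}$. This is true for any axisymmetric shape of the plasma within these bounds.

## V. Energy Emission Rate

In the usual high-frequency estimate of Hawking emission, the absorption cross section is replaced by the shadow area [14,21]. The total emission involves all directions, so the relevant area is the average

$$\bar A=\frac12\int_0^\pi A(\theta_0)\sin\theta_0\,d\theta_0=\frac12\int\mu(\xi)\,d\xi .$$

Here $\mu(\xi)$ is the area, in the $(\theta,p_\theta)$ plane at infinity, of the captured rays with angular momentum $\xi$. We bound it by adapting the flux argument of variational transition state theory [22]. No smallness or gradient condition is needed.

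If $P(r_+)<0$, no ray is captured. Fix $\xi$ with $P(r_+)>0$, and choose any $r_1>r_+$. Every captured ray has a first arrival at $r=r_1$, and distinct rays arrive at distinct points $(\theta,p_\theta)$.

Tangential arrivals satisfy $K+F=V$ at $r_1$. This set lies in countably many smooth curves, so the corresponding rays have zero measure.

For transversal arrivals, the map from infinity to $r_1$ preserves area. This is because the flow on $\mathcal H=0$ preserves $dp_r\wedge dr+dp_\theta\wedge d\theta$, which restricts to $dp_\theta\wedge d\theta$ at constant $r$. By Sec. II B, the flow extends continuously to $1/r=0$.

At arrival, $K\le V(r_1)-F\le V(r_1)$. Hence $\mu(\xi)\le|\{K\le V(r_1)\}|$. Taking the infimum over $r_1$ gives $\mu(\xi)\le|\{K\le G_0\}|$, which by (2.6) is the vacuum value. We integrate over $\xi$ and apply Result 2.

**Result 5.** *For every decaying axisymmetric plasma, of any strength and at any frequency,*

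$$\bar A\le\bar A_{\rm vacuum}\le\pi b_+^2[0].$$

With $d=\sqrt{\kappa-a^2}$, the Hawking temperature is $T_H=d/[2\pi(1+\kappa+2d)]$. It increases with $d$, so $T_H\le T_0=\sqrt\kappa/[2\pi(1+\sqrt\kappa)^2]$. Within the high-frequency estimate, which neglects greybody factors and superradiance,

$$\frac{d^2E}{d\omega\,dt}=\frac{2\pi^2\bar A\,\omega^3}{e^{\omega/T_H}-1}\le\frac{2\pi^3b_+^2[0]\,\omega^3}{e^{\omega/T_0}-1}.$$

The reduction of the emission rate seen in [14] for two nonhomogeneous profiles is therefore an instance of a general bound on the direction-averaged rate.

## VI. Conclusion

We have determined the exact range of the Kerr MOG shadow area over all spins and inclinations, both in vacuum and for the separable plasmas (3.2). For nonseparable plasmas, the identity $dJ/dr=\partial_rF$ takes the place of the Carter constant. It yields explicit inner and outer shadows, in particular for Shapiro's profile. These statements depend only on the form of the metric, so they also apply to Kerr–Newman BHs with squared charge $1-\kappa$.

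The results also explain the contrast between homogeneous and nonhomogeneous plasma found in [14]. A homogeneous plasma never reduces the shadow, whereas a decaying plasma never increases its average area. At the densities inferred by the EHT, refraction by a plasma obeying (3.11) is negligible. The closed formula (4.2) then gives the optimal limit on $\alpha$ from the shadow size.

The lower bound in (3.10) and the constants in (3.12) are not claimed to be sharp. We have not treated magnetized, time-dependent or nonaxisymmetric plasmas, and we have taken the EHT calibration between the bright ring and the shadow as given.

## References

[1] J. W. Moffat, JCAP 03, 004 (2006).

[2] J. W. Moffat, Eur. Phys. J. C 75, 175 (2015); Eur. Phys. J. C 75, 130 (2015).

[3] J. L. Synge, Mon. Not. R. Astron. Soc. 131, 463 (1966); J. M. Bardeen, in *Black Holes (Les Astres Occlus)* (Gordon and Breach, 1973).

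[4] P. Kocherlakota *et al.* (EHT Collaboration), Phys. Rev. D 103, 104047 (2021).

[5] EHT Collaboration, Astrophys. J. Lett. 930, L17 (2022).

[6] V. Perlick, O. Yu. Tsupko and G. S. Bisnovatyi-Kogan, "Influence of a plasma on the shadow of a spherically symmetric black hole," arXiv:1507.04217.

[7] V. Perlick and O. Yu. Tsupko, Phys. Rev. D 95, 104003 (2017).

[8] S. L. Shapiro, Astrophys. J. 189, 343 (1974).

[9] Y. Huang, Y.-P. Dong and D.-J. Liu, "Revisiting the shadow of a black hole in the presence of a plasma," arXiv:1807.06268.

[10] J. Badía and E. F. Eiroa, "Shadow of axisymmetric, stationary and asymptotically flat black holes in the presence of plasma," arXiv:2106.07601.

[11] J.-P. Zhang, Y. Zhang and L. Han, "Photon regions, shadow observables and constraints from M87\* of a Kerr-Newman-like black hole in Bumblebee gravity surrounded by plasma," arXiv:2604.23721.

[12] K. Kobialko and D. Gal'tsov, "Perturbation theory for gravitational shadows in Kerr-like spacetimes," arXiv:2512.24126.

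[13] X.-H. Feng and H. Lü, "On the size of rotating black holes," arXiv:1911.12368.

[14] S. Yasmin, K. Jafarzade and M. Jamil, "Shadow cast by the Kerr MOG black hole under the influence of plasma and constraints from EHT observations," arXiv:2502.18071.

[15] X.-M. Kuang *et al.*, "Constraining a modified gravity theory in strong gravitational lensing and black hole shadow observations," arXiv:2206.05878.

[16] N. J. L. S. Lobos and E. T. Rodulfo, "Shadow dependent phenomenology framework for rotating black hole metric," arXiv:2604.22181.

[17] Y. Mino, Phys. Rev. D 67, 084027 (2003).

[18] S. E. Gralla and A. Lupsasca, "On the observable shape of black hole photon rings," arXiv:2007.10336.

[19] J. W. Moffat and V. T. Toth, "The masses and shadows of the black holes Sagittarius A\* and M87\* in modified gravity (MOG)," arXiv:1904.04142.

[20] EHT Collaboration, Astrophys. J. Lett. 910, L13 (2021).

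[21] S.-W. Wei and Y.-X. Liu, JCAP 11, 063 (2013).

[22] E. Wigner, J. Chem. Phys. 5, 720 (1937); R. S. MacKay, Phys. Lett. A 145, 425 (1990).
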